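\documentclass[english]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Sorting by Cost-Constrained Transpositions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Farnoud and Milenkovic on
decomposing a permutation into transpositions of non-uniform cost. The
theorem provides a polynomial-time $4$-approximation for all
non-negative costs, a $2$-approximation for extended-metric-path costs,
and an exact solution for metric-path costs. The lower bound and both
path results follow from one identity, the latter by means of a single
swapping rule. We also determine the optimal cost of a transposition
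without Menger's theorem, and the cheapest decomposition of minimum
length without planar trees. The running time for these two tasks drops
from $O(n^{4})$ to $O(n^{3})$.
\end{abstract}

\section{Introduction}

Rearranging a list by repeated swaps is a basic operation in
combinatorics and computing. When all swaps are equally expensive, the
best way to do it has been known since Cayley: a permutation of $n$
points with $\ell$ cycles is a product of $n-\ell$ transpositions, and
of no fewer.

In models of genome rearrangement, flash memory and rank aggregation,
some swaps cost more than others, and a shortest product need not be a
cheapest one. Farnoud and Milenkovic \cite{FM} showed that little is
lost by using shortest products anyway, provided that each factor is
afterwards replaced by its own cheapest decomposition. The loss is at
most a factor of four in general, and at most a factor of two if the
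permitted swaps are the edges of a weighted path. There is no loss if
the costs are the distances along such a path. These statements form
their main theorem \cite[Theorem 25]{FM}, which we prove in full as
Theorem~\ref{thm:main}.

The original treatment relies on Menger's theorem, on planar embeddings
of trees, and on auxiliary maps called h-transpositions. Later work
showed that the last of these can be avoided. The lower bound follows
from the triangle inequality for total displacement \cite{FSPM}, as is
also standard in token swapping \cite{MNORTU}, and the general upper
bound follows by routing swaps along shortest paths \cite{FM,FMT,HW}.
This argument takes only a few lines. We include it as
Lemmas~\ref{lem:conj} and~\ref{lem:sandwich} and claim no novelty for
it. Our simplifications concern the three remaining parts of the proof.

The first part is the analysis of path costs. The shortest earlier
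proofs known to us are those of Petersen and Tenner \cite{PT}, for unit
edge weights, and of Farnoud, Su, Puleo and Milenkovic \cite{FSPM}. The
former chooses at each step between multiplying on the left and on the
right, and the latter between two ways of factoring a cycle. Bagno,
Biagioli, Novick and Woo \cite{BBNW} multiply on one side only, but
their products need not have minimum length. We use one rule, with no
cases and no separate cost calculation, since the rule simply makes the
lower bound tight. Swaps that bring both elements closer to their
destinations are an old device \cite{AK}, and their use for the cost
$|i-j|$ is folklore. The point here is that such a swap can always be
found \emph{inside a cycle}.

The second part is the exact cost of one transposition. The only earlier
proof we know analyzes the cut edges of a multigraph and applies
Menger's theorem \cite[Theorem 5, Lemma 8]{FM}. We follow two markers
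instead, using the familiar trick of letting them rebound rather than
pass through each other.

The third part is the search for the cheapest shortest product, which
in \cite[Lemmas 9, 11, 12, 14]{FM} rests on a correspondence with planar
trees. We obtain a recursion by following one point. Recursions of this
shape are standard for non-crossing trees \cite{Eisner}; what we add is
a derivation that works directly on the product.

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:single}
treats single transpositions, and Section~\ref{sec:perm} proves the main
theorem. Section~\ref{sec:concl} concludes, and the recursion is given
in the Appendix.

\section{Notation and Definitions}\label{sec:notation}

Permutations act on $\{1,\dots,n\}$ and are composed from right to
left. The identity is $\imath$, and $\ell(\pi)$ is the number of cycles
of $\pi$, fixed points included. Multiplication by $(ab)$ splits a cycle
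in two if that cycle contains both $a$ and $b$, and otherwise merges the
cycles of $a$ and $b$. A \emph{decomposition} of $\pi$ is a sequence of
transpositions with product $\pi$. A \emph{minimum length decomposition}
(MLD) is one with $n-\ell(\pi)$ factors.

A \emph{cost function} assigns to each transposition $(ab)$ a value
$\varphi(a,b)=\varphi(b,a)\in[0,\infty]$, and we put $\varphi(a,a)=0$.
Costs add over the factors of a decomposition, and $M(\pi)$ denotes the
least cost of a decomposition of $\pi$. The \emph{optimized cost} of a
transposition is
\[
\varphi^{*}(a,b)=M\bigl((ab)\bigr)\le\varphi(a,b),
\]
with $\varphi^{*}(a,a)=0$. The least $\varphi^{*}$-cost of an MLD of
$\pi$ is denoted by $L(\pi)$.

One particular MLD is obtained by writing every cycle as
\[
(a_{1}a_{2}\cdots a_{k})=(a_{1}a_{2})(a_{2}a_{3})\cdots(a_{k-1}a_{k}),
\]
with $a_{1}$ chosen so that the omitted pair $a_{k},a_{1}$ has the
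largest optimized cost among cyclically consecutive pairs. This is the
\emph{simple transposition decomposition} (STD), and its
$\varphi^{*}$-cost is $S(\pi)$. Since each factor of an MLD may be
replaced by its cheapest decomposition,
\begin{equation}
M(\pi)\le L(\pi)\le S(\pi).\label{eq:MLS}
\end{equation}

Let $d(a,b)$ be the cost of a shortest path from $a$ to $b$ in the
complete graph with edge costs $\varphi$. Then $d\le\varphi$, and $d$
obeys the triangle inequality. The \emph{displacement} of $\pi$ is
\[
D(\pi)=\sum_{i=1}^{n}d\bigl(i,\pi(i)\bigr).
\]
We may assume that $d$ is finite. Indeed, if $\pi$ preserves the
components formed by the edges of finite cost, these can be treated
separately. If it does not, then $D(\pi)$, $M(\pi)$, $L(\pi)$ and
$S(\pi)$ are all infinite.

Finally, consider a weighted path through all $n$ points. Its
\emph{metric-path} cost is the distance along the path, so that
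$\varphi=d$. Its \emph{extended-metric-path} cost equals the given
weight on each edge of the path and is infinite on all other pairs. In
both cases we number the points in their order along the path, so that
\begin{equation}
d(x,z)=d(x,y)+d(y,z)\quad\text{for }x\le y\le z.\label{eq:line}
\end{equation}

The proof has three steps:
\begin{enumerate}
\item Every transposition satisfies $\varphi^{*}\le2d$
(Lemma~\ref{lem:conj}).
\item A swap $(ab)$ lowers $D$ by at most $2d(a,b)$
(Lemma~\ref{lem:sandwich}).
\item On a path, some swap inside a cycle lowers $D$ by exactly this
amount (Lemma~\ref{lem:path}).
\end{enumerate}
These give all the inequalities and approximation guarantees.
Theorem~\ref{thm:single} and the Appendix are needed only for computing
$\varphi^{*}$, $S$ and $L$ exactly.

\section{Optimizing a Single Transposition}\label{sec:single}

Conjugation moves one end of a transposition at twice the cost of the
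distance traveled.

\begin{lem}\label{lem:conj}
For all points $a,b,u$,
\[
\varphi^{*}(a,b)\le2d(a,u)+\varphi^{*}(u,b).
\]
In particular, $\varphi^{*}(a,b)\le2d(a,b)$.
\end{lem}

\begin{IEEEproof}
For distinct $a,x,b$ we have $(ab)=(ax)(xb)(ax)$, and so
$\varphi^{*}(a,b)\le2\varphi(a,x)+\varphi^{*}(x,b)$. This inequality is
trivially true when two of the points coincide. Apply it along a
shortest path from $a$ to $u$. For the last claim, take $u=b$.
\end{IEEEproof}

No decomposition of a transposition improves on this construction.

\begin{thm}\label{thm:single}
For $a\ne b$,
\begin{equation}
\varphi^{*}(a,b)=\min_{u,v}\bigl\{2d(a,u)+\varphi(u,v)+2d(v,b)\bigr\},
\label{eq:single}
\end{equation}
where $u=v$ is allowed.
\end{thm}

\begin{IEEEproof}
Call the right-hand side $f$. Lemma~\ref{lem:conj}, applied once at each
end, gives $\varphi^{*}(a,b)\le f$. The choice $u=v=a$ shows that
$f\le2d(a,b)$.

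Now let $(ab)=t_{m}\cdots t_{1}$. Put markers on $a$ and $b$, and
process $t_{1},\dots,t_{m}$ in turn. A factor with exactly one marked
point carries that marker to its other point. Every other factor leaves
the markers in place, and we call it a \emph{collision} if both of its
points are marked. In each case the marked set is replaced by its image
under the factor, so it ends as $\{a,b\}$. No factor moves both markers,
so their two walks are paid for by disjoint sets of factors.

If the markers end up exchanged, the walks together cost at least
$2d(a,b)\ge f$. Otherwise both walks are closed. A collision must then
have occurred, since without one the markers would follow the product
and be exchanged. Say that at this collision the marker from $a$ was at
$u$ and the other was at $v$. The two walks cost at least $2d(a,u)$ and
$2d(v,b)$, and the collision, which belongs to neither, costs
$\varphi(u,v)$. The total is again at least $f$.
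\end{IEEEproof}

The upper bound used only substitutions of the form
$(ab)=(ax)(xb)(ax)$. Hence these substitutions suffice to reach the
optimum, and our $\varphi^{*}$ agrees with the one defined through them
in \cite{FM}.

\begin{example}
Take the extended-metric-path cost on $1,2,3,4$ with successive edge
weights $1,5,2$. For $(14)$, the minimum in \eqref{eq:single} is
attained at $u=2$, $v=3$. Thus $\varphi^{*}(1,4)=11$, realized by
$(12)(34)(23)(34)(12)$.\hfill\qed
\end{example}

All shortest paths can be found in $O(n^{3})$ steps \cite{CLRS}.
Minimizing in \eqref{eq:single} first over $u$ and then over $v$ gives
all values of $\varphi^{*}$ in another $O(n^{3})$ steps. Each of the
corresponding decompositions has $O(n)$ factors.

\section{Optimizing Arbitrary Permutations}\label{sec:perm}

The permutation $\pi(ab)$ arises from $\pi$ by exchanging the images of
$a$ and $b$. Only two terms of the displacement change, so
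\begin{equation}
\begin{split}
D(\pi)-D\bigl(\pi(ab)\bigr)
={}&\bigl[d(a,\pi(a))-d(b,\pi(a))\bigr]\\
&+\bigl[d(b,\pi(b))-d(a,\pi(b))\bigr].
\end{split}\label{eq:drop}
\end{equation}
Both lemmas of this section rest on this identity.

\subsection{General Cost Functions}

\begin{lem}\label{lem:sandwich}
For every $\pi$, we have $D(\pi)\le2M(\pi)$ and $S(\pi)\le2D(\pi)$.
\end{lem}

\begin{IEEEproof}
Each bracket in \eqref{eq:drop} is at most $d(a,b)\le\varphi(a,b)$. If
$\pi=t_{m}\cdots t_{1}$, then multiplying on the right by
$t_{1},\dots,t_{m}$ takes $D$ from $D(\pi)$ to zero, and each factor
lowers it by at most twice its cost. This is the first claim. For the
second, Lemma~\ref{lem:conj} gives
$S(\pi)\le\sum_{i}\varphi^{*}(i,\pi(i))\le2D(\pi)$.
\end{IEEEproof}

\subsection{Path Cost Functions}

On a path, both brackets can be made to attain their upper bound, by the
rule in Alg.~\ref{alg:path}.

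\begin{algorithm}
\caption{\textsc{Path-Sort}$(\pi)$}\label{alg:path}
\begin{algorithmic}[1]
\While{$\pi\ne\imath$}
\State $a\gets$ the largest point with $\pi(a)>a$
\State $b\gets$ the least point above $a$ in the cycle of $a$
\State record $(ab)$ and set $\pi\gets\pi(ab)$
\EndWhile
\State \Return the recorded transpositions, last to first
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:path}
If \eqref{eq:line} holds, then Alg.~\ref{alg:path} returns an MLD of
$\pi$ whose $d$-cost is $D(\pi)/2$.
\end{lem}

\begin{IEEEproof}
The point $a$ exists because $\pi\ne\imath$, and $b$ exists, with
$b\le\pi(a)$, because $\pi(a)$ is a candidate. As $b>a$ and $b$ is not
fixed, the choice of $a$ gives $\pi(b)<b$. No point of the cycle lies
strictly between $a$ and $b$, so
\[
\pi(b)\le a<b\le\pi(a).
\]
By \eqref{eq:line}, both brackets in \eqref{eq:drop} equal $d(a,b)$.
Thus each step lowers $D$ by $2d(a,b)$. Each step also splits a cycle,
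so the identity is reached after $n-\ell(\pi)$ steps.
\end{IEEEproof}

\begin{example}
With $d(i,j)=|i-j|$ and $\pi=45123$ in one-line notation, the algorithm
performs the steps
\[
45123\to41523\to41325\to14325\to12345.
\]
It returns $\pi=(24)(12)(35)(23)$, of cost $6=D(\pi)/2$.\hfill\qed
\end{example}

\subsection{The Main Theorem}

\begin{thm}[Farnoud and Milenkovic]\label{thm:main}
For every permutation $\pi$ and every non-negative cost function
$\varphi$:
\begin{enumerate}
\item $S(\pi)\le2D(\pi)$.
\item $M(\pi)\ge D(\pi)/2$.
\item $M(\pi)\le L(\pi)\le S(\pi)\le4M(\pi)$.
\item For a metric-path cost, $M(\pi)=L(\pi)=D(\pi)/2$.
\item For an extended-metric-path cost, $L(\pi)\le2M(\pi)$.
\end{enumerate}
Decompositions of cost at most $4M(\pi)$, $M(\pi)$ and $2M(\pi)$ in the
settings of parts 3, 4 and 5, respectively, can be found in $O(n^{3})$
steps.
\end{thm}

\begin{IEEEproof}
Parts 1 and 2 are Lemma~\ref{lem:sandwich}, and together with
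\eqref{eq:MLS} they give part 3. For a metric-path cost,
$\varphi^{*}\le\varphi=d$, so Lemma~\ref{lem:path} gives
\[
M(\pi)\le L(\pi)\le D(\pi)/2\le M(\pi).
\]
For an extended-metric-path cost, $\varphi^{*}\le2d$, so the same lemma
gives $L(\pi)\le D(\pi)\le2M(\pi)$.

For part 3, write each cycle as a product of its consecutive pairs,
omitting any one pair, and expand every factor along a shortest path as
in Lemma~\ref{lem:conj}. The cost is at most $2D(\pi)$. For part 4, run
Alg.~\ref{alg:path}, which takes $O(n^{2})$ steps. For part 5, expand
its output in the same way. The running time is dominated by the
computation of shortest paths.
\end{IEEEproof}

The exact values $S(\pi)$ and $L(\pi)$, with decompositions that attain
them, are also available in $O(n^{3})$ steps, by
Theorem~\ref{thm:single} and Lemma~\ref{lem:dp}.

\section{Conclusions}\label{sec:concl}

The constants in the theorem come from two separate factors of two. One
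is paid for simulating a swap along a shortest path, and it disappears
when the cost is a metric. The other is paid when the swaps of an MLD
fail to advance both of their elements, and it disappears on a path.
General costs incur both factors, extended-metric-path costs only the
first, and metric-path costs neither.

\appendix[Computing a Minimum Cost MLD]

In an MLD, every factor merges two cycles of the preceding partial
product, so its two points lie in one cycle of the final product. Hence
\emph{an MLD of a permutation is an interleaving of MLDs of its cycles},
and $L$ is additive over cycles. It therefore suffices to treat one
cycle, which we relabel as $(1\,2\cdots k)$. Put
$C(i,j)=L\bigl((i\cdots j)\bigr)$, so that $C(i,i)=0$.

\begin{lem}\label{lem:dp}
For $i<j$, the value $C(i,j)$ is the least of the numbers
\begin{align}
&C(i,r)+C(r,j), && i<r<j,\label{eq:dp1}\\
&C(i,s)+\varphi^{*}(i,j)+C(s+1,j), && i\le s<j.\label{eq:dp2}
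\end{align}
\end{lem}

\begin{IEEEproof}
Let $\sigma=(i\cdots j)$. Each listed number is the cost of an MLD of
$\sigma$, because
\[
\sigma=(i\cdots r)(r\cdots j)=(s+1\cdots j)(ij)(i\cdots s).
\]
Conversely, take any MLD of $\sigma$. Its $j-i$ factors move only the
points $i,\dots,j$. Follow the image of $j$ under the partial products,
from $j$ to $\sigma(j)=i$.

Suppose that it visits a point $r$ with $i<r<j$. Cut the product at that
moment, so that $\sigma=\alpha\beta$ with $\beta(j)=r$ and
$\alpha(r)=i$. Rename $r$ as a new symbol $z$ in all factors of
$\alpha$. The product becomes
\[
(rz)\alpha(rz)\beta=(rz)(iz)\sigma=(i\cdots r-1\ z)(r\cdots j).
\]
This has two cycles on $j-i+2$ points, so the $j-i$ factors form an MLD
of it. Sorting them by cycle and renaming $z$ back to $r$ gives MLDs of
$(i\cdots r)$ and $(r\cdots j)$. The cost is thus at least
\eqref{eq:dp1}.

Otherwise the image passes directly from $j$ to $i$, so that
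$\sigma=\alpha(ij)\beta$ with $\beta(j)=j$. Put $s=\beta^{-1}(i)$; then
$i\le s<j$. Deleting the factor $(ij)$ leaves
\[
\alpha\beta=\sigma\,(sj)=(i\cdots s)(s+1\cdots j).
\]
This has two cycles on $j-i+1$ points, so the remaining $j-i-1$ factors
form an MLD of it. The cost is thus at least \eqref{eq:dp2}.
\end{IEEEproof}

There are $O(k^{2})$ values $C(i,j)$, each a minimum of $O(k)$ terms.
Computing them in order of increasing $j-i$ yields $C(1,k)$ in
$O(k^{3})$ steps, and the two factorizations at the start of the proof
recover an MLD of that cost.

\end{document}
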